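\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbb S}
\newcommand{\bo}{\mathbb B}
\newcommand{\E}{\mathcal E}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ent}{\operatorname{Ent}}

\begin{document}

\title[Affine Sobolev inequalities via finitely many symmetrizations]
{Sharp affine Sobolev type inequalities via finitely many Steiner symmetrizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every Sobolev function satisfies one of two alternatives. Either a volume
preserving linear map makes the $L_p$ norm of its gradient equal to its affine energy, or
finitely many Steiner symmetrizations make that norm strictly smaller than the original
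affine energy. The sharp affine log-Sobolev, Sobolev and Gagliardo-Nirenberg inequalities,
with all their extremal functions, then follow at once from the Euclidean ones. No affine
isoperimetric inequality and no Sobolev inequality for general norms is used.
\end{abstract}

\maketitle

\section{Introduction and previous results}
\label{sec:intro}

This note gives a simpler proof of the sharp affine $L_p$ log-Sobolev inequality, and of the
three companion theorems, in the paper \cite{HJM} of Haddad, Jim\'enez and Montenegro.
Our aims are
\begin{itemize}
\item[(1)] to deduce the affine inequalities from their Euclidean versions, without the
$L_p$ Busemann-Petty centroid inequality or any substitute for it;
\item[(2)] to obtain the extremal functions from the same argument, at the cost of
differentiating a convex function of one variable.
\end{itemize}

Throughout, $1<p<\infty$, $q=\frac p{p-1}$ and $\omega_k=\pi^{k/2}/\Gamma(1+\frac k2)$.
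For $1\le m<\infty$ we work in the space
\[
W_m=\{f\in L_m(\R^n)\ :\ |\nabla f|\in L_p(\R^n)\},
\]
where $\nabla f$ is the weak gradient, with the norm $\|f\|_m+\|\nabla f\|_p$.

Let $n\ge1$. The Euclidean log-Sobolev inequality, due in this generality to Del Pino and
Dolbeault \cite{DD} for $p<n$ and to Gentil \cite{G} for all $p$, says that every
$f\in W_p$ with $\|f\|_p=1$ satisfies
\begin{equation}\label{log}
\ent(|f|^p):=\int|f|^p\log|f|^p\,dx\le\frac np\log\left(\mathcal L_{n,p}\|\nabla f\|_p^p\right),
\end{equation}
where
\[
\mathcal L_{n,p}=\frac pn\left(\frac{p-1}e\right)^{p-1}
\left(\omega_n\Gamma(1+\tfrac nq)\right)^{-\frac pn}.
\]
Its extremals are exactly the functions $\pm c_\sigma e^{-|x-x_0|^q/\sigma}$, where
$\sigma>0$, $x_0\in\R^n$ and $c_\sigma^{-p}=(\sigma/p)^{n/q}\omega_n\Gamma(1+\frac nq)$;
see \cite{DD} and, for the whole range of $p$, \cite[Theorem 1.1]{BDK}.

Write $\nabla_\xi f=\nabla f\cdot\xi$. The affine energy of Lutwak, Yang and Zhang
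\cite{LYZ2} is
\[
\E_p(f)=c_{n,p}\left(\int_{\s^{n-1}}\|\nabla_\xi f\|_p^{-n}d\xi\right)^{-\frac1n},\qquad
c_{n,p}=(n\omega_n)^{\frac1n}\left(\frac{n\omega_n\omega_{p-1}}{2\omega_{n+p-2}}\right)^{\frac1p}.
\]
It never exceeds $\|\nabla f\|_p$, so the following result, which is our main target,
strengthens \eqref{log}. The inequality was found for $p<n$ by Haberl, Schuster and Xiao
\cite{HSX} and by Zhai \cite{Zhai}. The complete statement is \cite[Theorem 1.1]{HJM}.

\begin{theorem}\label{thm:log}
Let $n\ge1$ and $p>1$. Every $f\in W_p$ with $\|f\|_p=1$ satisfies
\begin{equation}\label{log-affine}
\ent(|f|^p)\le\frac np\log\left(\mathcal L_{n,p}\,\E_p(f)^p\right).
\end{equation}
The extremals are exactly the functions $\pm c_\sigma e^{-|A(x-x_0)|^q/\sigma}$ with
$\sigma>0$, $x_0\in\R^n$ and $A\in SL_n$.
\end{theorem}

Nothing is lost, here or below, by requiring $|\nabla f|\in L_p$. If a smooth function
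fails this condition, then the vectors $\xi$ with $\|\nabla_\xi f\|_p<\infty$ form a proper
subspace, and so $\E_p(f)=\infty$.

The next theorem, from \cite{HJM}, is the affine form of an inequality of Fujita \cite{Fu}.
Set $k_n=(n!\,\omega_n)^{-1/n}$ and
\[
\E_\infty(f)=(n\omega_n)^{\frac1n}
\left(\int_{\s^{n-1}}\|\nabla_\xi f\|_\infty^{-n}d\xi\right)^{-\frac1n}.
\]

\begin{theorem}\label{thm:infty}
Let $n\ge1$ and $\beta>0$. Every Lipschitz function $f$ with $\int e^{\beta f}dx=1$ satisfies
\[
\ent(e^{\beta f})\le n\log\left(\frac{\beta k_n}e\,\E_\infty(f)\right).
\]
The functions $c-b|Ax-a|$ with $b>0$, $a\in\R^n$, $A\in SL_n$, and with $c$ fixed by the
normalization, are extremal.
\end{theorem}

Now let $1<p<n$ and $1<\alpha<\frac n{n-p}$, and put
\[
p^*=\frac{np}{n-p},\quad r=\alpha p,\quad m=\alpha(p-1)+1,\quad
\theta=\frac{np(r-m)}{r(np-m(n-p))}.
\]
Let $\mathcal S_{n,p}$ and $\mathcal G_{n,p,\alpha}$ be the best constants in the Euclidean
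inequalities
\begin{align}
\|f\|_{p^*}&\le\mathcal S_{n,p}\|\nabla f\|_p, && f\in W_{p^*},\label{sob}\\
\|f\|_r&\le\mathcal G_{n,p,\alpha}\|\nabla f\|_p^\theta\|f\|_m^{1-\theta}, && f\in W_m.\label{gn}
\end{align}
The extremals are exactly the functions $a(1+b|x-x_0|^q)^{-\gamma}$ with $a\in\R$, $b>0$ and
$x_0\in\R^n$, where $\gamma=\frac np-1$ for \eqref{sob} (see \cite{Au,Ta,CNV}) and
$\gamma=\frac{p-1}{m-p}$ for \eqref{gn} (see \cite[Theorem 1.2]{DD}). The affine versions of
\eqref{sob} and \eqref{gn} go back to \cite{LYZ2} and \cite{Zhai}, respectively.

\begin{theorem}\label{thm:sob}
Let $1<p<n$. Every $f\in W_{p^*}$ satisfies
\[
\|f\|_{p^*}\le\mathcal S_{n,p}\,\E_p(f).
\]
The extremals are exactly the functions $a(1+b|A(x-x_0)|^q)^{1-\frac np}$ with $a\in\R$,
$b>0$, $x_0\in\R^n$ and $A\in GL_n$.
\end{theorem}

\begin{theorem}\label{thm:gn}
Let $p,\alpha,r,m,\theta$ be as in \eqref{gn}. Every $f\in W_m$ satisfies
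\[
\|f\|_r\le\mathcal G_{n,p,\alpha}\,\E_p(f)^\theta\|f\|_m^{1-\theta}.
\]
The extremals are exactly the functions $a(1+b|A(x-x_0)|^q)^{-\frac{p-1}{m-p}}$ with
$a\in\R$, $b>0$, $x_0\in\R^n$ and $A\in GL_n$.
\end{theorem}

The constant $c_\sigma$ and the exponent $1-\frac np$ are misprinted in the arXiv version
of \cite{HJM} and have been corrected above.

The first proofs of such inequalities, as in \cite{LYZ2,HSX}, combine the $L_p$ Petty
projection inequality with the solution of the $L_p$ Minkowski problem. The proof in
\cite{HJM} has three inputs: the $L_p$ Busemann-Petty centroid inequality with its equality
case \cite{LYZ1,CG}, the sharp inequalities for arbitrary norms \cite{G,CNV}, and the
Euclidean theorems recalled above. Nguyen \cite{Ng} also starts from the centroid
inequality, and adds convex symmetrization and a theorem of Brothers-Ziemer type. Haddad and
Ludwig \cite{HL} treat fractional energies by means of the Riesz rearrangement inequality
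and Burchard's description of its equality cases, and recover $\E_p$ as a limit.

The closest work is that of Lin \cite{Lin} and of Lin and Xi \cite{LX}, who proved that
Steiner symmetrization does not increase the affine energy. For convex bodies the idea is in
\cite{LYZ1}, and Milman and Yehudayoff \cite[Section 8.2]{MY} gave a short version for
Petty's inequality. To exploit this monotonicity, \cite{Lin} and \cite{LX} use the
convergence of iterated symmetrals of a function to its radial rearrangement. The equality
cases in \cite{LX} rest on the geometric measure theory of Cianchi and Fusco \cite{CF}, and
require a bounded domain and a hypothesis on the critical set.

We keep the Steiner step and remove both of these further ingredients. The step is recorded
as an inequality between two norms on $\R^n$ (Lemma \ref{lem:two}). That inequality has a
free parameter, and differentiating in it settles the equality case with no further
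reference to the function (Lemma \ref{lem:rigid}). This observation is, as far as we know,
new. The strict gain that it provides lets us stop after finitely many symmetrizations.
Of the three inputs of \cite{HJM}, only the Euclidean theorems remain. The convex geometry
we need consists of two textbook facts, both of which already lie behind the centroid
inequality and its equality case.

Section \ref{sec:not} fixes notation and recalls these two facts. Section
\ref{sec:strategy} contains the two lemmas, the resulting dichotomy (Theorem
\ref{thm:key}), and the proofs of Theorems \ref{thm:log}, \ref{thm:sob} and \ref{thm:gn}.
Theorem \ref{thm:infty} is derived in Section \ref{sec:infty}.

\section{Notations and key tools}
\label{sec:not}

From now on $m\in[1,\infty)$ is arbitrary. For a non-zero $f\in W_m$ put
\[
N_f(\xi)=\|\nabla_\xi f\|_p,\qquad L_f=\{\xi\in\R^n\ :\ N_f(\xi)\le1\}.
\]
A non-zero function in $L_m$ cannot be invariant under all translations along a line, so
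$\xi\mapsto\nabla_\xi f$ is injective. Thus $N_f$ is a norm and $L_f$ is an origin-symmetric
convex body. Since $p>1$, the function $N_f^p$ is strictly convex and of class $C^1$. Also
$N_{|f|}=N_f$, and $L_{f\circ A}=A^{-1}L_f$ for $A\in SL_n$.

Let $\bo^n$ be the unit ball and $\mu$ the uniform probability measure on $\s^{n-1}$, and set
\[
\kappa_p=\left(\int_{\s^{n-1}}|\xi_1|^pd\mu\right)^{\frac1p}
=\left(\frac{2\omega_{n+p-2}}{n\omega_n\omega_{p-1}}\right)^{\frac1p}.
\]
Polar coordinates and Fubini's theorem give, respectively,
\begin{equation}\label{energies}
\kappa_p\,\E_p(f)=\left(\frac{\omega_n}{\vol(L_f)}\right)^{\frac1n},\qquad
\kappa_p\|\nabla f\|_p=\left(\int_{\s^{n-1}}N_f^p\,d\mu\right)^{\frac1p}.
\end{equation}
Hence $\E_p$ is invariant under $SL_n$ and translations, and $\E_p(f)=\|\nabla f\|_p$
whenever $L_f$ is a ball, in particular when $f$ is radial.

Let $n\ge2$ and $u\in\s^{n-1}$. We identify $\R^n$ with $u^\perp\times\R$, writing
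$x=(y,s)$ for points and $\xi=(\eta,t)$ for directions. The Steiner symmetral of a convex
body $K$ is the convex body
\[
S_uK=\left\{\left(\eta,\tfrac{a-b}2\right)\ :\ (\eta,a),(\eta,b)\in K\right\}.
\]
The map $S_u$ preserves volume and inclusions and commutes with dilations. The Steiner
symmetral $f^u$ of a function is defined by letting $f^u(y,\cdot)$ be the symmetric
decreasing rearrangement of $|f(y,\cdot)|$. Rearrangement on the line preserves the
distribution function, and increases neither $L_m$ distances, nor uniform distances, nor
Lipschitz constants (for background see \cite[Chapter 3]{LL}). Therefore $f^u$ is
equimeasurable with $|f|$, we have $\|f^u-g^u\|_m\le\|f-g\|_m$, and $f^u$ is Lipschitz when
$f$ is Lipschitz with compact support.

The first fact we need is a form of the classical theorem that iterated Steiner symmetrals
of a convex body come arbitrarily close to a ball in the Hausdorff metric
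\cite[Section 10.3]{Sch}.

\begin{prop}\label{prop:round}
If $K$ is an origin-symmetric convex body and $\vol(\rho\bo^n)<\vol(K)$, then
$\rho\bo^n\subset S_{u_\ell}\cdots S_{u_1}K$ for some $u_1,\dots,u_\ell\in\s^{n-1}$.
\end{prop}

The second is the Bertrand-Brunn characterization of ellipsoids \cite[Section 10.2]{Sch},
which we recall with a standard proof. A \emph{reflection along $u$} is a linear map that
sends $u$ to $-u$ and fixes some hyperplane pointwise.

\begin{prop}\label{prop:ell}
If, for each $u\in\s^{n-1}$, the origin-symmetric convex body $K$ is invariant under a
reflection along $u$, then $K$ is an ellipsoid.
\end{prop}

\begin{proof}
The linear symmetries of $K$ form a compact group, so they preserve some inner product. For
this inner product the given reflections are all the orthogonal reflections in hyperplanes.
These act transitively on each sphere about the origin, so $K$ is a ball of the inner
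product.
\end{proof}

\section{The strategy of the proofs}
\label{sec:strategy}

We symmetrize $f$ and follow the effect on the body $L_f$. All that we need to know about
functions is contained in the first lemma. For $a=-b$ it is a case of the classical
P\'olya-Szeg\H o inequality for Steiner symmetrization (see \cite[Theorem 2.1]{CF}). The
computation below is the classical one, and its two convexity steps are also those of
\cite{Lin}.

\begin{lemma}\label{lem:two}
Let $n\ge2$, $u\in\s^{n-1}$ and $0\ne f\in W_m$. Then $f^u\in W_m$, and for all
$\eta\in u^\perp$ and $a,b\in\R$,
\begin{equation}\label{two}
2N_{f^u}\left(\eta,\tfrac{a-b}2\right)^p\le N_f(\eta,a)^p+N_f(\eta,b)^p.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $f\ge0$. Suppose first that $f$ is continuous and that its support is a
finite union of polytopes, on each of which $f$ is affine with $\partial_sf\ne0$. Let
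\[
D=\{(y,\lambda)\ :\ 0<\lambda<\max_sf(y,s)\}.
\]
Near each point of $D$ outside finitely many hyperplanes, the solutions of $f(y,s)=\lambda$
are affine functions $s_1<\dots<s_{2k}$ of $(y,\lambda)$, with $k\ge1$. The function
$f(y,\cdot)$ increases at $s_j$ for odd $j$ and decreases there for even $j$. So the
solutions of $f^u(y,s)=\lambda$ are $s=\pm h$, where
\[
2h=\sum_j(-1)^js_j,\qquad 2|\partial_\lambda h|=\sum_j|\partial_\lambda s_j|.
\]
The excluded pairs $(y,\lambda)$ account for a null subset of $\{f>0\}$ and hence, by
equimeasurability on each line, for a null subset of $\{f^u>0\}$.

Differentiating $f(y,s_j)=\lambda$ gives
$\nabla_{(\eta,t)}f=(t-\partial_\eta s_j)/\partial_\lambda s_j$ at $(y,s_j)$, and likewise
for the Lipschitz function $f^u$. Changing variables from $s$ to $\lambda$, we get
\begin{align}
N_f(\eta,t)^p&=\int_D\sum_j\frac{|t-\partial_\eta s_j|^p}{|\partial_\lambda s_j|^{p-1}}
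\,dy\,d\lambda,\label{Nf}\\
N_{f^u}(\eta,\tau)^p&=\int_D\frac{|\tau-\partial_\eta h|^p+|\tau+\partial_\eta h|^p}
{|\partial_\lambda h|^{p-1}}\,dy\,d\lambda.\label{Nfu}
\end{align}
Let $\tau=\frac{a-b}2$, and put $t_j=a$ for even $j$ and $t_j=b$ for odd $j$. By H\"older's
inequality,
\[
\sum_j\frac{|t_j-\partial_\eta s_j|^p}{|\partial_\lambda s_j|^{p-1}}
\ge\frac{\big|\sum_j(-1)^j(t_j-\partial_\eta s_j)\big|^p}
{\big(\sum_j|\partial_\lambda s_j|\big)^{p-1}}
=2\,\frac{|k\tau-\partial_\eta h|^p}{|\partial_\lambda h|^{p-1}}.
\]
Add to this the same inequality with $a$ and $b$ exchanged, and integrate. By \eqref{Nf},
\[
N_f(\eta,a)^p+N_f(\eta,b)^p\ge2\int_D
\frac{|k\tau-\partial_\eta h|^p+|k\tau+\partial_\eta h|^p}{|\partial_\lambda h|^{p-1}}
\,dy\,d\lambda.
\]
The numerator is an even convex function of $k$, so it does not increase when $k\ge1$ is
replaced by $1$. Now \eqref{Nfu} gives \eqref{two}.

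Any non-negative $f\in W_m$ is a limit in $W_m$ of functions $f_i$ of the kind just
treated. Indeed, pass to $\min\{(f-\delta)_+,1/\delta\}$, cut off, mollify, and interpolate
on a fine triangulation. Then replace the resulting piecewise affine function $g$ by
$(g-\varepsilon|s|)_+$, with $\varepsilon>0$ small. We have $f_i^u\to f^u$ in $L_m$, and
\eqref{two} with $b=-a$ shows that $\nabla f_i^u$ is bounded in $L_p$. Since $p>1$, it
follows that $f^u\in W_m$ and that $\nabla f_i^u\to\nabla f^u$ weakly in $L_p$. Hence
$N_{f^u}\le\liminf N_{f_i^u}$, while $N_{f_i}\to N_f$, and \eqref{two} passes to the limit.
\end{proof}

The left side of \eqref{two} does not change when $a$ and $b$ are shifted by the same
amount. This alone determines the equality case.

\begin{lemma}\label{lem:rigid}
Under the same assumptions, $S_uL_f\subset L_{f^u}$. If the two bodies are equal, then
$L_f$ is invariant under a reflection along $u$.
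\end{lemma}

\begin{proof}
The inclusion is immediate from \eqref{two}. Suppose that it is an equality. Fix
$\eta\in u^\perp$ and let $\varphi(t)=N_f(\eta,t)^p$. This is a strictly convex $C^1$
function that tends to infinity with $|t|$. So for $c>\min\varphi$ the equation $\varphi=c$
has two solutions $a(c)>b(c)$, and $a'=1/\varphi'(a)$, $b'=1/\varphi'(b)$.

The points $(\eta,a)$ and $(\eta,b)$ are the ends of a chord of $c^{1/p}L_f$. Hence
$(\eta,\frac{a-b}2)$ lies on the boundary of $S_u(c^{1/p}L_f)=c^{1/p}L_{f^u}$, which means
that $N_{f^u}(\eta,\frac{a-b}2)^p=c$. Applying \eqref{two} to $a+\varepsilon$ and
$b+\varepsilon$, we obtain
\[
\varphi(a+\varepsilon)+\varphi(b+\varepsilon)\ge2c=\varphi(a)+\varphi(b)
\qquad\text{for all }\varepsilon\in\R.
\]
Thus $\varphi'(a)+\varphi'(b)=0$, that is, $(a+b)'=0$. So $t_0=\frac{a+b}2$ does not depend
on $c$, and $\varphi$ is symmetric about $t_0$. For $\xi=(\eta,t_0)$ this says that
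\begin{equation}\label{sym}
N_f(\xi+\tau u)=N_f(\xi-\tau u)\qquad\text{for all }\tau\in\R.
\end{equation}
As $N_f$ is a norm, taking $\tau=1/\varepsilon$ gives
$N_f(u+\varepsilon\xi)=N_f(u-\varepsilon\xi)$. Differentiating at $\varepsilon=0$, we find
that $\xi$ lies in $H=\nabla N_f(u)^\perp$. This is a hyperplane not containing $u$, because
$\nabla N_f(u)\cdot u=N_f(u)>0$, and it does not depend on $\eta$. By \eqref{sym}, the
reflection along $u$ that fixes $H$ preserves $N_f$.
\end{proof}

The two lemmas combine into the result from which all four theorems follow.

\begin{theorem}\label{thm:key}
Let $n\ge1$ and $0\ne f\in W_m$.
\begin{itemize}
\item[(i)] If $L_f$ is an ellipsoid, then $\|\nabla(f\circ A)\|_p=\E_p(f)$ for some
$A\in SL_n$.
\item[(ii)] Otherwise, finitely many Steiner symmetrizations turn $f$ into a function
$g\in W_m$, equimeasurable with $|f|$, such that $\|\nabla g\|_p<\E_p(f)$.
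\end{itemize}
\end{theorem}

\begin{proof}
In case (i), which always occurs when $n=1$, choose $A\in SL_n$ so that
$L_{f\circ A}=A^{-1}L_f$ is a ball. Then $\|\nabla(f\circ A)\|_p=\E_p(f\circ A)=\E_p(f)$.

In case (ii), Proposition \ref{prop:ell} and Lemma \ref{lem:rigid} provide a direction $u$
with $S_uL_f\subsetneq L_{f^u}$. Both sets are convex bodies, so there is $\rho>0$ with
\[
\vol(L_f)<\omega_n\rho^n<\vol(L_{f^u}).
\]
Take $u_1,\dots,u_\ell$ from Proposition \ref{prop:round} with $K=L_{f^u}$, and let $g$ be
obtained by symmetrizing $f^u$ in these directions, in this order. Repeated use of the
inclusion in Lemma \ref{lem:rigid} gives
\[
\rho\bo^n\subset S_{u_\ell}\cdots S_{u_1}L_{f^u}\subset L_g.
\]
So $N_g\le1/\rho$ on $\s^{n-1}$, and \eqref{energies} yields
$\kappa_p\|\nabla g\|_p\le1/\rho<\kappa_p\,\E_p(f)$.
\end{proof}

\medskip
\begin{center}
{\it The affine log-Sobolev inequality}
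\end{center}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Apply Theorem \ref{thm:key} with $m=p$, and note that $\|f\|_p$ and $\ent(|f|^p)$ depend
only on the distribution function of $|f|$. In case (ii), inequality \eqref{log} for $g$
gives \eqref{log-affine} for $f$, with strict inequality. In case (i), the two sides of
\eqref{log-affine} for $f$ are the two sides of \eqref{log} for $f\circ A$. This proves
\eqref{log-affine}.

Equality is possible only in case (i), and there we conclude as in \cite{HJM}: the function
$f\circ A$ is an extremal of \eqref{log}, so $f$ has the stated form. Conversely, the
extremals of \eqref{log} are translates of radial functions, so they give equality in
\eqref{log-affine}. By invariance, so do their compositions with elements of $SL_n$.
\end{proof}

\medskip
\begin{center}
{\it The affine Sobolev and Gagliardo-Nirenberg inequalities}
\end{center}

\begin{proof}[Proof of Theorems \ref{thm:sob} and \ref{thm:gn}]
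Let $f\ne0$ and apply Theorem \ref{thm:key} in $W_{p^*}$, respectively in
$W_{\alpha(p-1)+1}$. The functions $f\circ A$ and $g$ have the same Lebesgue norms as $f$.
In case (ii), inequality \eqref{sob} or \eqref{gn} for $g$ gives the strict affine
inequality for $f$. In case (i), the affine inequality for $f$ is the Euclidean one for
$f\circ A$. As before, the affine extremals are therefore the compositions of the Euclidean
extremals with elements of $SL_n$. Allowing $A\in GL_n$ gives the same family, since then
$|Ax|=|\det A|^{1/n}|A'x|$ for some $A'\in SL_n$, and the factor can be absorbed into $b$.
\end{proof}

\section{Proof of Theorem \ref{thm:infty}}
\label{sec:infty}

We use the substitution $g=e^{\beta f/p}$ from \cite{HJM}, but insert it directly into
Theorem \ref{thm:log}. Since $\nabla g=\frac\beta pg\nabla f$ and $\|g\|_p=1$, we have
$g\in W_p$ and $N_g(\xi)\le\frac\beta p\|\nabla_\xi f\|_\infty$. Hence
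$\E_p(g)\le\frac\beta{p\kappa_p}\E_\infty(f)$, and \eqref{log-affine} gives
\[
\ent(e^{\beta f})\le n\log\left(\frac{\beta\,\mathcal L_{n,p}^{1/p}}{p\,\kappa_p}\,
\E_\infty(f)\right).
\]
As $p\to\infty$ we have $\kappa_p\to1$ and $\mathcal L_{n,p}^{1/p}/p\to k_n/e$, which proves
the inequality.

If $f(x)=c-b|Ax-a|$ with $A\in SL_n$, then $\|\nabla_\xi f\|_\infty=b|A\xi|$. Since
$\int_{\s^{n-1}}|A\xi|^{-n}d\xi=n\vol(A^{-1}\bo^n)=n\omega_n$, we get $\E_\infty(f)=b$. In
polar coordinates the normalization reads $e^{\beta c}=(\beta bk_n)^n$, and
\[
\ent(e^{\beta f})=\beta c-n=n\log\left(\frac{\beta k_n}e\,b\right).
\]
Thus $f$ is extremal. \qed

\end{document}
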